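\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fm}{{\mathfrak m}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title[Counting physical measures for flows]{Counting physical measures
for non-uniformly sectional expanding flows}
\author{Claude}
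\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a partially hyperbolic attracting set of a $C^2$ vector field,
with center-unstable dimension $d_{cu}$. If $d_{cu}=2$ and the
equilibria are finite in number, we show that there are only finitely
many ergodic hyperbolic SRB measures, and that they attract almost every
point with a positive upper Lyapunov exponent. No rate of expansion is
fixed and no recurrence condition is imposed. For hyperbolic equilibria
we obtain the sharp bound on the number of these measures whose support
contains an equilibrium.

For arbitrary $d_{cu}$, again without slow recurrence, the points with
weak non-uniform sectional expansion at rate $c$ are covered, up to zero
volume, by $O(c^{-d_{cu}}|\log c|)$ basins if the equilibria are
hyperbolic, and by $O(c^{1-d_{cu}})$ basins if there are none. The last
bound is locally uniform, and as such its exponent is optimal up to one
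unit. Examples show that neither hypothesis of the first result can be
removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

A chaotic flow $\phi_t$ on a closed manifold $M$ is most usefully
described through the distribution of its trajectories. The \emph{basin}
of an invariant probability measure $\mu$ is
\[
B(\mu)=\Big\{x\in M:\ \frac1T\int_0^T\delta_{\phi_tx}\,dt\to\mu
\text{ weakly as }T\to\infty\Big\},
\]
and $\mu$ is \emph{physical} when its basin has positive volume. For an
Axiom~A flow, finitely many basins fill almost all of $M$
\cite{Si,BR}. One would like to know how much of this finiteness
survives when hyperbolicity is non-uniform.

For partially hyperbolic diffeomorphisms, Alves, Bonatti and Viana
\cite{ABV} showed that finitely many basins cover the points whose
center-unstable direction expands on average at a rate at least
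$c_0>0$. Expansion along a subsequence of times is enough
\cite{ADLP,BY}. For flows with equilibria, finiteness holds under uniform
sectional expansion \cite{APPV,LeYa,Ar21}. Araujo, Salgado and Sousa
\cite[Theorem~B]{ASS} carried the theorem of \cite{ABV} over to flows,
assuming hyperbolic equilibria, slow recurrence to them, and a fixed rate
$c_0$. Without slow recurrence they obtain the existence of one physical
measure in codimension two; see \cite{AS} for further existence results.

In these non-uniform results finiteness comes from the fixed rate, and
nothing is said about the number of measures as $c_0\to0$. That is the
question studied here. We show that the number stays bounded in
codimension two, so that the rate can be discarded altogether. In higher
codimension the number may tend to infinity, but only polynomially when
the equilibria are hyperbolic. Slow recurrence is never assumed.

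\subsection{Statements of the results}

\subsubsection{Preliminary definitions}

Let $G$ be a $C^2$ vector field on a closed Riemannian manifold $M$ of
dimension $m$, with flow $\phi_t$, and put $f=\phi_1$. Let $U$ be open
with $\overline{\phi_t(U)}\subset U$ for $t>0$. The attracting set
$\Lambda=\bigcap_{t>0}\overline{\phi_t(U)}$ is \emph{partially
hyperbolic} if it has a continuous invariant splitting
$T_\Lambda M=E^s\oplus E^{cu}$, of dimensions $d_s\ge1$ and $d_{cu}\ge2$,
such that
\[
\|D\phi_t|E^s_x\|\le Ce^{-\lambda t}
\quad\text{and}\quad
\|D\phi_t|E^s_x\|\cdot\|D\phi_{-t}|E^{cu}_{\phi_tx}\|\le Ce^{-\lambda t}
\]
for some $C,\lambda>0$ and all $x\in\Lambda$, $t\ge0$. Then
$G(x)\in E^{cu}_x$ on $\Lambda$; see \cite[Lemma~1.1]{ASS}. The bundle
$E^s$ has an invariant extension to $U$ \cite{AM17}, and we extend
$E^{cu}$ continuously.

By a \emph{$cu$-Gibbs state} we mean an ergodic probability measure of
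the flow on $\Lambda$, not carried by an equilibrium, which has
$d_{cu}-1$ positive Lyapunov exponents and absolutely continuous
conditional measures on unstable manifolds. These are the ergodic
hyperbolic physical/SRB measures of \cite{ASS}.

\subsubsection{The rate of sectional expansion}

The linear Poincar\'e flow $P^t$ acts on vectors orthogonal to $G$, by
$D\phi_t$ followed by the orthogonal projection to $G^\perp$. If $x\in U$
and $G(x)\notin E^s_x$, choose a complement $F$ of $E^s_x$ containing
$G(x)$ and put $N_t=D\phi_tF\cap G(\phi_tx)^\perp$. For an integer
$T\ge1$ define
\[
\chi_T(x)=\limsup_{n\to\infty}\ -\frac1{nT}\sum_{i=0}^{n-1}
\log\big\|(P^T|N_{iT})^{-1}\big\|.
\]
By domination this does not depend on $F$. If $G(x)\in E^s_x$, we set
$\chi_T(x)=-\infty$. The inequality $\chi_1(x)\ge c_0$ is the weak
condition (wNUSE) of \cite{ASS}. By Lemma~\ref{le:rates}, it holds at
almost every point satisfying the hypothesis (NU2SE) of their main
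theorem, which reads
\begin{equation}\label{eq:NU2SE}
\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}
\log\big\|\wedge^2(Df|E^{cu}_{f^ix})^{-1}\big\|\le-c_0 .
\end{equation}
We write $\cN(c)$ for the number of $cu$-Gibbs states whose basin meets
$\{\chi_1>c\}$ in a set of positive volume.

\subsection{The number of physical measures in any codimension}

\begin{maintheorem}\label{th:A}
Let $\Lambda$ be a partially hyperbolic attracting set of a $C^2$ vector
field $G$. Almost every $x\in U$ with $\chi_T(x)>0$ for some $T$ lies in
the basin of a $cu$-Gibbs state. Conversely, every point of $U$ in such a
basin has $\chi_T(x)>0$ for some $T$. Moreover, there is $C$ such that,
for $0<c\le1/2$,
\[
\cN(c)\le
\begin{cases}
C\,c^{-(d_{cu}-1)}&\text{if $\Lambda$ has no equilibria},\\
C\,c^{-d_{cu}}\,|\log c|&\text{if its equilibria are hyperbolic},\\
\exp\big(Cc^{-1}|\log c|\big)&\text{with no assumption on the equilibria}.
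\end{cases}
\]
In the first case $C$ is uniform on each $C^2$-bounded subset of a $C^1$
neighborhood of $G$.
\end{maintheorem}

\subsection{Finiteness without a rate in codimension two}

\begin{maintheorem}\label{th:B}
Let $\Lambda$ be a partially hyperbolic attracting set of a $C^2$ vector
field, with $d_{cu}=2$ and finitely many equilibria.
\begin{enumerate}
\item $\Lambda$ supports only finitely many $cu$-Gibbs states, and their
basins cover almost all of
\[
\Big\{x\in U:\ \limsup_{t\to\infty}\frac1t\log\|D\phi_t(x)\|>0\Big\}.
\]
\item Suppose that the equilibria are hyperbolic, and that exactly $s$ of
them have a stable manifold of dimension $d_s+1$. Then at most $2s$ of
these measures have an equilibrium in their support.
\end{enumerate}
\end{maintheorem}

No expansion is assumed on $\Lambda$, which may contain sinks,
non-hyperbolic periodic orbits and equilibria of contracting Lorenz
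(Rovella) type. For singular-hyperbolic attracting sets of $3$-flows the
bound $2s$ is due to Araujo \cite{Ar23}, whose examples attain it.

\subsection{Sharpness}

\begin{maintheorem}\label{th:C}
There are partially hyperbolic attracting sets of $C^\infty$ vector
fields with each of the following properties.
\begin{enumerate}
\item $d_{cu}\ge3$ is arbitrary, there are no equilibria, and
$\cN(c)\to\infty$ as $c\to0$.
\item $d_{cu}\ge3$ is arbitrary, there are no equilibria, and the vector
field is the $C^1$ limit, as $c\to0$, of a $C^2$-bounded family of
$C^\infty$ fields $G_c$ such that $\cN(c)\ge C^{-1}c^{-(d_{cu}-2)}$ for
$G_c$.
\item $d_{cu}=2$, there are countably many equilibria, and
$\cN(c)\to\infty$ as $c\to0$.
\end{enumerate}
\end{maintheorem}

Thus, for hyperbolic equilibria, the rate $c_0$ can be removed from the
finiteness theorem precisely when $d_{cu}=2$.

\subsection{Comments}

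\subsubsection{On the proofs}

We use the hyperbolic times of \cite{ABV}, measured in Liao's rescaled
norm; see \cite{GY}. As in Burguet and Yang \cite{BY}, we study the part
of the empirical measures carried by these times. Slow recurrence is
replaced by two observations. An event which is unlikely on every disk
obtained at a hyperbolic time occurs rarely along almost every
trajectory. And near the equilibria the flow direction typically grows at
the top rate, so that few hyperbolic times are produced there. This bounds
the depth at which hyperbolic times must be sought, and the count follows.

Theorem~\ref{th:B} has two one-dimensional ancestors: Keller's theorem on
positive upper exponents \cite{Ke}, and the count of Li and Yorke
\cite{LiYo} by discontinuities. We use no quotient map. Instead we push
unstable arcs along the flow, keeping them orthogonal to it. Either they
reach a definite size or they are cut by an equilibrium, and each
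alternative is open to finitely many measures.

\subsubsection{Conjectures and what remains open}

Theorem~\ref{th:A} proves the (wNUSE) half of
\cite[Conjecture~4]{ASS}. The other half assumes only asymptotic growth of
areas. It follows from Theorem~\ref{th:B} when $d_{cu}=2$, and we claim
nothing about it otherwise; compare the counterexample for
diffeomorphisms in \cite{Non}. Conjecture~5 of \cite{ASS} bounds the
number of measures by twice the number of Lorenz-like equilibria. One has
to leave out the measures with no equilibrium in their support, as in
\cite{Ar23}, and to count the Rovella-like equilibria as well. In this
form it is Theorem~\ref{th:B}(2) for $d_{cu}=2$.

We do not determine the optimal exponent for $d_{cu}\ge3$. For the locally
uniform bound without equilibria it lies in $[d_{cu}-2,d_{cu}-1]$.

\subsection{Organization of the text}

Section~\ref{sec:aux} collects the tools we quote and their first
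consequences. Section~\ref{sec:hyp} constructs disks at hyperbolic times.
Theorems~\ref{th:A}, \ref{th:B} and~\ref{th:C} are proved in
Sections~\ref{sec:count}, \ref{sec:two} and~\ref{sec:ex}, respectively.

\section{Auxiliary results}\label{sec:aux}

We write $d=d_{cu}-1$. The letter $C$ denotes constants which may change
from line to line, but never depend on the rate $c$ or on a measure.
Multiplying the metric by a constant, we assume $|G|\le1$. The sets in our
statements are $f$-invariant, so we may replace $U$ by $f^n(U)$ with $n$
large.

\subsection{Stable leaves and center-unstable planes}

By \cite{AM17}, $E^s$ is tangent to an invariant topological foliation of
a neighborhood of $\overline U$, whose leaves are uniformly contracted. We
write $W^s_r(x)$ for the closed disk of radius $r\le\epsilon_0$ in the
leaf of $x$, where $\epsilon_0$ is small and fixed. There is also a narrow
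forward invariant cone field around $E^{cu}$. A \emph{$cu$-plane} is a
$d_{cu}$-plane in this cone, and a \emph{$cu$-disk} is a small open
embedded $C^1$ disk in $U$ tangent to $cu$-planes. The iterates of any
complement of $E^s_x$ are asymptotic to $E^{cu}$.

By domination, some iterate of $Df$ halves the distance between
$cu$-planes at the same point, and it is a Lipschitz map of the Grassmann
bundle. This has the following consequence. Let $F_k=Df^kF_0$ and $F_k'$
be $cu$-planes with base points at distance at most $e_k$, such that
$\dist(F_0,F_0')\le e_0$ and $\dist(F'_{k+1},DfF'_k)\le e_k$. Then
\begin{equation}\label{eq:planes}
\sum_{k\le n}\dist(F_k,F_k')\le C\sum_{k\le n}e_k .
\end{equation}

The local stable holonomies between $cu$-disks are absolutely continuous,
with uniformly bounded Jacobians; see \cite{PS} and
\cite[Section~6]{AM19}. By Fubini's theorem, for a Borel subset $E$ of a
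$cu$-disk $W$,
\begin{equation}\label{eq:AC}
C^{-1}r^{d_s}\Leb_W(E)\le\Leb\Big(\bigcup_{y\in E}W^s_r(y)\Big)
\le Cr^{d_s}\Leb_W(E).
\end{equation}

\subsection{Entropy and basins}

\begin{theorem}[{\cite{CCE}, \cite[Theorem~F]{CYZ}}]\label{th:CCE}
For Lebesgue almost every $x\in U$, each accumulation point $\mu$ of
$\frac1n\sum_{i<n}\delta_{f^ix}$ satisfies
$h_\mu(f)\ge\int\log|\det(Df|E^{cu})|\,d\mu$.
\end{theorem}

\begin{theorem}[Ruelle, Ledrappier--Young; see \cite{LY}]\label{th:LY}
The entropy of an invariant probability measure of a $C^2$
diffeomorphism is at most the integral of the sum of the positive
exponents. Equality holds if and only if the conditional measures on
unstable manifolds are absolutely continuous. In that case they are
equivalent to the volume on a neighborhood of almost every point in its
unstable manifold.
\end{theorem}

For a $cu$-Gibbs state $\mu$, let $O(\mu)$ be the largest open subset of
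$U$ in which almost every point belongs to $B(\mu)$. These open sets are
pairwise disjoint, and for $x\in U$ and $t\ge0$ we have $x\in O(\mu)$ if
and only if $\phi_tx\in O(\mu)$.

\begin{lemma}\label{le:basin}
\begin{enumerate}
\item A $cu$-disk lies in $O(\mu)$ if and only if almost every point of
the disk lies in $B(\mu)$. The set $O(\mu)$ is saturated in $U$ by local
stable leaves.
\item $\mu$-almost every point lies in a $cu$-disk tangent to $E^{cu}$ and
contained in $O(\mu)\cap\supp\mu$. Moreover $B(\mu)\cap U\subset O(\mu)$.
\end{enumerate}
In particular, $cu$-Gibbs states are physical, and there are at most
countably many.
\end{lemma}

\begin{proof}
The basin is saturated by stable leaves, and the saturation of a $cu$-disk
is a neighborhood of it. So the first claim in (1) follows from
\eqref{eq:AC}. The second follows from the first and the absolute
continuity of the holonomies.

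For (2), flow a small unstable disk through a typical point for a short
time. By Theorem~\ref{th:LY}, the resulting $cu$-disk is in $\supp\mu$ and
almost all its points are in $B(\mu)$. Thus $\mu(O(\mu))=1$, and every
trajectory in $B(\mu)$ enters the open set $O(\mu)$.
\end{proof}

\subsection{Comparison of the expansion conditions}

\begin{lemma}\label{le:rates}
Almost every point satisfying \eqref{eq:NU2SE}, even with $\liminf$ in
place of $\limsup$, has $\chi_1\ge c_0$. If $\mu$ is a $cu$-Gibbs state,
then $\chi_T>0$ on $B(\mu)\cap U$ for some $T$.
\end{lemma}

\begin{proof}
Put $\psi_T(y)=\log\|\wedge^2(D\phi_T|E^{cu}_y)^{-1}\|$. If
$G(x)\notin E^s_x$, then testing on the bivectors $v\wedge G$ gives
\begin{equation}\label{eq:compare}
\log\|(P^T|N_t)^{-1}\|\le\psi_T(\phi_tx)
+\log\frac{|G(\phi_{t+T}x)|}{|G(\phi_tx)|}+o(1)\qquad(t\to\infty).
\end{equation}
The middle terms telescope and $|G|\le1$, so the first claim holds for
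such $x$. If $G(x)\in E^s_x$, the speed decays exponentially and $x$
converges to an equilibrium $\sigma$. The hypothesis then gives
$\psi_1(\sigma)<0$, hence $|\det(Df|E^{cu}_\sigma)|>1$. These points form
a null set, by Theorem~\ref{th:CCE} applied to $\delta_\sigma$.

Given $\mu$, the theorems of Oseledets and Kingman provide an integer $T$
with $\int\psi_T\,d\mu<0$. By subadditivity,
$\psi_{nT}\le\frac1T\int_0^{nT}\psi_T\circ\phi_t\,dt+CT$ on $\Lambda$. So
on $B(\mu)$ the Birkhoff averages of $\psi_{nT}$ under $\phi_{nT}$ have
upper limit at most $n\int\psi_T\,d\mu+CT$. This is negative for large
$n$, and \eqref{eq:compare} gives $\chi_{nT}>0$.
\end{proof}

\subsection{The rescaled norm}

At regular points define
\[
\omega(v)=\frac{\langle v,G\rangle}{|G|^2},\qquad
\|v\|_*=\frac{|v-\omega(v)G|}{|G|}.
\]
The Lie derivative of $\omega$ along $G$ vanishes on $G$ and has norm
$O(1/|G|)$. Hence there is $L\ge1$ such that $|G|$ is $L$-Lipschitz,
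$\|D\phi_t\|\le e^{L|t|}$, and
\begin{equation}\label{eq:L}
e^{-L|t|}\|v\|_*\le\|D\phi_tv\|_*\le e^{L|t|}\|v\|_*,\qquad
\Big|\frac d{dt}\,\omega(D\phi_tv)\Big|\le L\|D\phi_tv\|_* .
\end{equation}
The \emph{rescaled chart} at a regular point $x$ is
$v\mapsto\exp_x(|G(x)|v)$. In it $G$ has unit length at the origin. On a
ball of fixed radius, $G$ and the maps $\phi_t$, $|t|\le2$, have $C^2$
norms bounded independently of $x$ when read in these charts.

\section{Rescaled hyperbolic times and disks}\label{sec:hyp}

A \emph{test disk} is a $d$-dimensional $C^2$ disk $D\subset U$ of regular
points such that $|\omega(v)|\le\|v\|_*$ on $TD$, each
$F_y=T_yD\oplus\RR G(y)$ is a $cu$-plane, and $y\mapsto F_y$ is
$L$-Lipschitz for $\|\cdot\|_*$. If $G(x)\notin E^s_x$, then at some
iterate of $x$ the vector field lies in a plane interior to the cone.
After a fixed increase of $L$, a neighborhood of that iterate is foliated
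by small parallel test disks. By Fubini's theorem, it suffices to prove
our almost everywhere statements on a compact part $D'$ of the interior of
a test disk $D$.

Fix a small $c>0$. For $x\in D$ write $x_k=f^kx$ and $F_k=Df^kF_x$. The
norms $\|v\|_k=\|Df^kv\|_*$ are Riemannian metrics on $D$. Let $\vol_k$ be
their volumes and $V_k(x,r)$ their open balls. Put
\[
Y_n=\sum_{k<n}\Big(\log\min\{\|Dfv\|_*:v\in F_k,\ \|v\|_*=1\}-c\Big).
\]
We call $n$ a \emph{hyperbolic time} of $x$ if $Y_n\ge Y_k$ for all
$k\le n$. In that case
\begin{equation}\label{eq:hyp}
\|v\|_k\le e^{-c(n-k)}\|v\|_n\qquad(v\in T_xD,\ k\le n).
\end{equation}
Let $H_n$ be the set of points of $D'$ with hyperbolic time $n$. We only
consider $n\ge n_0(D,D',c)$, so that the balls below do not reach
$\partial D$.

\begin{lemma}\label{le:ball}
There is a small $\kappa>0$, independent of $c$ and $D$, such that the
following holds for $\rho=\kappa c$, $x\in H_n$ and $V=V_n(x,4\rho)$. The
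constants in \textup{(1)} and \textup{(3)} do not depend on $\kappa$.
\begin{enumerate}
\item For $y\in V$, $v\in T_yD$ and $k\le n$,
\[
\|v\|_k\le2e^{-c(n-k)}\|v\|_n,\qquad
\dist(f^ky,x_k)\le C\kappa e^{-c(n-k)}|G(x_k)|.
\]
\item The density $d\vol_n/d\vol_0$ varies by a factor at most $2$ on $V$.
\item In the rescaled chart at $x_n$ we have
$f^ny=\phi_{b(y)}(w+h(w))$ with $|b|\le C\kappa$. Here $y\mapsto w$ embeds
$V$ in $N_n=F_n\cap G(x_n)^\perp$ and changes $\|\cdot\|_n$-lengths by a
factor at most $2$. The map $h$ goes from the $8\rho$-ball of $N_n$ to
$F_n^\perp$, with $h(0)=0$ and $\|Dh\|\le C\kappa$. In particular
$\vol_nV_n(x,r)\asymp r^d$ for $r\le4\rho$.
\item For a Borel set $E\subset V$, the union of the disks
$W^s_{\epsilon_0|G(x_n)|}(\phi_tf^ny)$, with $y\in E$ and
$|t|\le\epsilon_0$, has volume at least $C^{-1}|G(x_n)|^m\vol_n(E)$. On
this union $|G|/|G(x_n)|\in[1/2,2]$.
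\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a curve in $D$ from $x$ to $y$, let $\ell_k$ be its length
for $\|\cdot\|_k$, and suppose $\ell_n\le20\rho$. Assume for the moment
that the first inequality of (1) holds along $\gamma$ with $3$ in place
of~$2$. Then $\sum_{j\le k}\ell_j\le C\kappa e^{-c(n-k)}$.

Put $b_0=0$ and $b_k(s)=-\int_0^s\omega(Df^k\gamma')$ for $k\ge1$. By
\eqref{eq:L} and the definition of a test disk,
$|b_{k+1}-b_k|\le C\ell_k$, so $|b_k|\le C\kappa e^{-c(n-k)}$. For
$k\ge1$, the velocity of $s\mapsto\phi_{k+b_k(s)}\gamma(s)$ is the image
under $D\phi_{b_k}$ of the component of $Df^k\gamma'$ normal to $G$.
Evaluating $b_k$ at the end of $\gamma$, we get
\[
\dist(\phi_{k+b_k}y,x_k)\le C\ell_k|G(x_k)|\qquad(0\le k\le n),
\]
which implies the second inequality of (1). The planes
$F'_k=D\phi_{k+b_k}F_y$ satisfy $F'_{k+1}=D\phi_{1+O(\ell_k)}F'_k$. So
$\sum_k\dist(F_k,F_k')\le C\kappa$, by \eqref{eq:planes}.

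Compare the map $F'_k/\RR G\to F'_{k+1}/\RR G$ with
$F_k/\RR G\to F_{k+1}/\RR G$ in the rescaled charts. For $\|\cdot\|_*$,
their least singular values and their determinants agree up to factors
$\exp O(\ell_k+\dist(F_k,F'_k))$. Multiply these estimates, and remove the
shifts $b_k$, $b_n$ using \eqref{eq:L}. We find that \eqref{eq:hyp} holds
at $y$ up to a factor $e^{C\kappa}$, and that the densities at $x$ and $y$
agree up to the same factor. For small $\kappa$ this improves the constant
$3$ to $2$. By continuity along $\gamma$ the provisional assumption always
holds, and we obtain (1) and (2) on $V_n(x,20\rho)$.

In the rescaled chart, $f^ny$ is $C\kappa$-close to the origin and
$Df^nF_y$ is $C\kappa$-close to $F_n$. Project $f^ny$ along the flow to
$G(x_n)^\perp$, and then orthogonally to $w\in N_n$. The map $y\mapsto w$
is a local diffeomorphism of $V_n(x,20\rho)$ which changes lengths by a
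factor at most $e^{C\kappa}$. Lifting radial segments gives an inverse
branch on the $8\rho$-ball, whose image contains $V$. This proves (3).
Finally, flowing the graph of $h$ for times less than $2\epsilon_0$
produces a $cu$-disk, and (4) follows from \eqref{eq:AC}.
\end{proof}

\section{Frequency of hyperbolic times and volume of basins}
\label{sec:count}

\subsection{Unlikely events are rare}

\begin{lemma}\label{le:rare}
Let $S_k\subset H_k$ and $S_k^+\subset D$ be Borel sets, and let $\eta>0$
and $q\ge1$. Suppose that for all $k$ and all $x\in S_k$:
\begin{enumerate}[(a)]
\item $\vol_k(S_k^+\cap V_k(x,3\rho))\le\eta\rho^d$;
\item if $x\in H_n$ and $n\ge k+q$, then $V_n(x,\rho)\subset S_k^+$.
\end{enumerate}
Then for almost every $x$ the set $\{k:x\in S_k\}$ has upper density at
most $C\eta$. The constant does not depend on $q$.
\end{lemma}

\begin{proof}
We may increase $q$ so that $2e^{-cq}\le1$. Take times $k_1<k_2<\cdots$
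with gaps at least $q$, and put
\[
E_j=S_{k_1}\cap\dots\cap S_{k_j},\qquad
\widetilde E_j=\bigcup_{x\in E_j}V_{k_j}(x,\rho).
\]
By (b) and Lemma~\ref{le:ball}(1),
$\widetilde E_{j+1}\subset\widetilde E_j\cap S^+_{k_j}$. Choose a maximal
$2\rho$-separated subset of $E_j$ for $\|\cdot\|_{k_j}$. The $\rho$-balls
around its points are disjoint and lie in $\widetilde E_j$, while the
$3\rho$-balls cover $\widetilde E_j$. By (a) and
Lemma~\ref{le:ball}(2),(3), we get
$\vol_0\widetilde E_{j+1}\le C_0\eta\vol_0\widetilde E_j$ for a constant
$C_0$. Thus $\vol_0E_j\le(C_0\eta)^{j-1}\vol_0D$.

Consider the first $n$ times in a residue class modulo $q$, and let
$j=\lceil6C_0\eta n\rceil$. The points which lie in $S_k$ for at least $j$
of these times have volume $O\big(\binom nj(C_0\eta)^j\big)=O(2^{-j})$.
Apply the Borel--Cantelli lemma and average over the residue classes.
\end{proof}

\subsection{Hyperbolic times near the equilibria}

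From now on $c$ is smaller than a constant depending only on $G$. Put
\[
K=c^{-2m-4},\qquad Q=\lceil100c^{-1}\log K\rceil\le c^{-2},\qquad
\delta=e^{-C_1Q},
\]
with $C_1$ a large constant. A hyperbolic time $k$ of $x$ is \emph{deep}
if $|G(x_k)|\le\delta$, and \emph{shallow} otherwise. At a deep time, let
$A=DG(x_k)$ in the normal chart at $x_k$, and let $\alpha$ be the largest
real part of an eigenvalue of $A$. Gronwall's inequality, for large $C_1$,
and the Schur triangular form of $A$ give
\begin{equation}\label{eq:linear}
\begin{aligned}
\|D\phi_t(z)-e^{tA}\|&\le e^{-Q}
 &&\text{if }|t|\le Q\text{ and }\dist(z,x_k)\le\sqrt\delta,\\
\|e^{tA}\|&\le CQ^{m-1}e^{\alpha t}&&\text{if }0\le t\le Q.
\end{aligned}
\end{equation}
Note that $e^{-Q}$ is smaller than any fixed power of $c$. For integers
$t\ge0$ define
\[
\Theta_t(z)=\frac{\|Df^t(z)\|\,|G(z)|}{|G(f^tz)|},
\qquad\text{so that}\qquad Y_{k+t}-Y_k\le\log\Theta_t(x_k).
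\]
A deep time $k$ is \emph{bad} if $\alpha\ge c/100$ and
$\max_{t\le Q}\Theta_t(x_k)>K$.

\begin{lemma}\label{le:bad}
For almost every $x$, the bad times have upper density at most $Cc^2$.
\end{lemma}

\begin{proof}
Let $S_k$ be the set of points for which $k$ is bad, and let
$S_k^+=\{y\in D:\max_{t\le Q}\Theta_t(f^ky)>K/2\}$. Each $\log\Theta_t$ is
uniformly continuous in the rescaled charts. So condition (b) of
Lemma~\ref{le:rare} holds for large $q$, by Lemma~\ref{le:ball}(1). We
check (a) with $\eta=Cc^2$.

Let $x\in S_k$. Choose a complex linear functional $\xi$ of norm one with
$\xi\circ A=\lambda\xi$ and $\operatorname{Re}\lambda=\alpha$. Let
$y\in V_k(x,3\rho)$ and $z=f^ky$. If $|\xi(G(z))|\ge c^4|G(x_k)|$, then
\eqref{eq:linear} gives $|G(f^tz)|\ge C^{-1}c^4e^{\alpha t}|G(z)|$ for
$t\le Q$. Hence $\Theta_t(z)\le CQ^{m-1}c^{-4}\le K/2$. So the points of
$S_k^+$ satisfy $|\xi(G(z))|<c^4|G(x_k)|$.

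Write $z=\phi_b(w+h(w))$ as in Lemma~\ref{le:ball}(3), and let
$u=G(x_k)/|G(x_k)|$. By \eqref{eq:linear} and Taylor's formula,
\[
\xi(G(z))/|G(x_k)|
=e^{\lambda b}\big(\xi(u)+\lambda\,\xi(w+h(w))\big)+O(e^{-Q}).
\]
Thus on $S_k^+$ we have
\begin{equation}\label{eq:sublevel}
|\xi(u)+\lambda\,\xi(w+h(w))|\le Cc^4 .
\end{equation}

For a unit vector $v\in E^s_{x_k}$ we have
$|\xi(v)|\le|\xi(e^{QA}v)|\le2|Df^Qv|+e^{-Q}$, which tends to zero with
$c$. Since $F_k=\RR u\oplus N_k$ is uniformly transverse to $E^s$, there
is a constant $a>0$, independent of $c$ and $\kappa$, such that either
$|\xi(u)|\ge a$, or $|\xi(v_0)|\ge a$ for some unit vector $v_0\in N_k$.
In the first case \eqref{eq:sublevel} has no solution, because
$|w|\le8\rho$. In the second case, we may assume $\|Dh\|\le a/2$ by the
choice of $\kappa$. On each line parallel to $v_0$, the solutions then
form a set of diameter at most $Cc^4/|\lambda|\le Cc^3$. So their volume
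is at most $Cc^3\rho^{d-1}\le Cc^2\rho^d$.
\end{proof}

\begin{lemma}\label{le:block}
Let $k$ be a deep time which is not bad. There is
$k'\in\{k+Q,k+Q+1,\dots,\infty\}$ such that, for $0\le t\le k'-k$:
\begin{enumerate}
\item if $k'<\infty$, then $\Theta_t(x_k)\le e^{c(k'-k)/8}$;
\item if $k'>k+Q$, then $\|Df^t(x_k)\|\le Ke^{ct/50}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha\ge c/100$, take $k'=k+Q$ and use $K\le e^{cQ/100}$. Otherwise,
let $k'$ be the first integer $j\ge k+Q$ with
$|G(x_j)|\ge e^{-c(j-k)/50}|G(x_k)|$, or $\infty$ if there is none.
Between the times $k$ and $k'$ the trajectory has length at most
$C\delta(Qe^{LQ}+1/c)\le\sqrt\delta$. At its points, \eqref{eq:linear}
gives $\|Df^t\|\le Ke^{ct/100}$ for $t\le Q$, and in particular
$\|Df^Q\|\le e^{cQ/50}$. Therefore
\[
\|Df^{j-i}(x_i)\|\le Ke^{c(j-i)/50}\qquad(k\le i\le j\le k'),
\]
which contains (2). If $k'<\infty$, it also gives
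$|G(x_{k'})|\le Ke^{c(k'-k-t)/50}|G(x_{k+t})|$. By the definition of $k'$,
we conclude that $\Theta_t(x_k)\le K^2e^{c(k'-k)/25}\le e^{c(k'-k)/8}$.
\end{proof}

\begin{proposition}\label{pr:shallow}
For almost every $x\in D'$ with $\chi_1(x)>2c$, the shallow hyperbolic
times have positive upper density. If $d_{cu}=2$, the same holds for
almost every $x\in D'$ with $\limsup\frac1n\log\|Df^n(x)\|>2c$.
\end{proposition}

\begin{proof}
Put $Z_n=-\sum_{k<n}\log\|(P^1|N_k)^{-1}\|$ in the first case and
$Z_n=\log\|Df^n(x)\|$ in the second. In both cases
\begin{equation}\label{eq:Z}
Z_n\le\max_{j\le n}Y_j+cn+o(n),\qquad
Z_{k+t}-Z_k\le\log\|Df^t(x_k)\|.
\end{equation}
The second inequality is clear. In the first case, the first inequality
follows from $Z_n=Y_n+cn+\log(|G(x_n)|/|G(x)|)$. In the second case, let
$v$ span $T_xD$. Then $\|v\|_j=e^{Y_j+cj}\|v\|_0$, and
$|Df^nv|\le C\sum_{j\le n}\|v\|_j$ by \eqref{eq:L}, while $Df^n$ is
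bounded on $E^s_x\oplus\RR G(x)$.

For a deep time $k\ge n_0$ which is not bad, take $k'$ from
Lemma~\ref{le:block}. For every other hyperbolic time put $k'=k$. Let
$k_0=0$, and let $k_{i+1}$ be the first hyperbolic time after $k_i'$, if
there is one. The sequence $Y$ has increments at most $L$, and it reaches
no new maximum strictly between $k_i'$ and $k_{i+1}$. Hence
$Y_{k_{i+1}}\le Y_{k_i}+c(k_i'-k_i)/8+L$, and so
$Y_{k_i}\le ck_i/8+Li$.

Given $n$, let $k_i$ be the last of these times not exceeding $n$. We
claim that
\[
Z_n\le Y_{k_i}+c(n-k_i)/8+cn+o(n).
\]
If $k_i'\le n+Q$, this follows from Lemma~\ref{le:block}(1) and the first
inequality of \eqref{eq:Z}. Otherwise, apply that inequality at time
$k_i$, and then use the second one with Lemma~\ref{le:block}(2).

Thus $Z_n\le9cn/8+Li+o(n)$. So $i\ge3cn/(4L)$ for the infinitely many
large $n$ with $Z_n\ge2cn$. Among $k_0,\dots,k_i$, at most $n/Q+O(1)$ are
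deep and not bad, and at most $Cc^2n+o(n)$ are bad. As $c$ is small, at
least $cn/(2L)$ of them are shallow.
\end{proof}

\subsection{Construction of the physical measures}

\begin{proposition}\label{pr:cover}
Almost every $x\in D'$ whose shallow hyperbolic times have positive upper
density lies in $O(\mu)$ for some $cu$-Gibbs state $\mu$.
\end{proposition}

\begin{proof}
For a compact set $R$ near $\Lambda$, let $R^\sharp$ be the union of the
disks $W^s_{\epsilon_0}(\phi_tz)$ with $z\in R$ and $|t|\le\epsilon_0$.
Let $R\subset\operatorname{int}R'$ be finite unions of closed balls from a
fixed countable base. Apply Lemma~\ref{le:rare} to
\[
S_k=\{x\in H_k:\ k\text{ is shallow},\ x_k\in R\},\qquad
S_k^+=D\cap f^{-k}R'.
\]
By Lemma~\ref{le:ball}(1),(4), its hypotheses hold with
$\eta=C\rho^{-d}\delta^{-m}\Leb(R'^\sharp)$. Fix $x$ as in the statement
for which the conclusion holds for all pairs $R,R'$.

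Choose a subsequence of $n$ along which $\frac1n\sum_{k<n}\delta_{x_k}$
converges to $\bar\mu$, and the same sum restricted to shallow hyperbolic
times converges to a non-zero measure $\nu\le\bar\mu$. Letting $R$ and
$R'$ decrease to a compact set $\Gamma\subset\Lambda$, we obtain
\begin{equation}\label{eq:nu}
\nu(\Gamma)\le C\rho^{-d}\delta^{-m}\Leb(\Gamma^\sharp).
\end{equation}

Each $z\in\supp\nu$ is a regular point. Passing to the limit in
\eqref{eq:hyp}, we get $\|Df^{-j}v\|_*\le e^{-cj}\|v\|_*$ for
$v\in E^{cu}_z$ and $j\ge0$. Since $\nu\le\bar\mu$ and $\bar\mu$ is
$f$-invariant, $\nu$-almost every $z$ is recurrent, Oseledets regular and
generic for an $f$-ergodic measure $\mu_z$ with the same exponents. By
recurrence, the exponent of $G(z)$ is zero. The bivectors
$Df^{-j}(v\wedge G)$ have norm $O(e^{-cj})$, so the other $d$ exponents in
$E^{cu}$ are at least~$c$.

Take a compact set $\Gamma\subset\supp\nu$ of such points with
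$\nu(\Gamma)>0$. By \eqref{eq:nu}, $\Gamma^\sharp$ has positive volume.
Each of its points is $f$-generic for some $(\phi_t)_*\mu_z$ with
$z\in\Gamma$. By Theorem~\ref{th:CCE}, the entropy of one of these $\mu_z$
is at least the sum of its positive exponents. The measure
$\mu=\int_0^1(\phi_t)_*\mu_z\,dt$ is ergodic for the flow, with the same
entropy and exponents. By Theorem~\ref{th:LY} it is a $cu$-Gibbs state.
Now $z\in B(\mu)\cap U\subset O(\mu)$, and the trajectory of $x$
accumulates on $z$. Hence $x\in O(\mu)$.
\end{proof}

\subsection{The count}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Apply Propositions~\ref{pr:shallow} and~\ref{pr:cover} along a sequence
$c\to0$. They show that almost every point with $\chi_1>0$ lies in some
$O(\mu)$, and hence that almost every such point lies in some $B(\mu)$.
For $\chi_T$, apply this to the field $TG$. The converse is in
Lemma~\ref{le:rates}.

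Since $\cN$ is monotone, it is enough to bound $\cN(2c)$ for small $c$.
Let $\mu$ be counted by $\cN(2c)$. By Proposition~\ref{pr:shallow}, some
point $x\in O(\mu)$ of some test disk has infinitely many shallow
hyperbolic times $n$. The balls $V_n(x,\rho)$ shrink to $x$, so they are
eventually contained in $O(\mu)$. By Lemma~\ref{le:basin}, so is the union
in Lemma~\ref{le:ball}(4) with $E=V_n(x,\rho)$. Therefore
\[
\int_{O(\mu)\cap\{|G|\ge\delta/2\}}|G|^{-m}\,d\Leb\ \ge\ C^{-1}c^{\,d}.
\]
The sets $O(\mu)$ are disjoint, so
\[
\cN(2c)\le Cc^{-d}\int_{U\cap\{|G|\ge\delta/2\}}|G|^{-m}\,d\Leb .
\]
The integral is bounded if there are no equilibria. If the equilibria are
hyperbolic, then $|G|$ is comparable to the distance to them, and the
integral is $O(|\log\delta|)$. In general it is $O(\delta^{-m})$. Since
$|\log\delta|\le Cc^{-1}|\log c|$, the three bounds follow.

Without equilibria, the constants depend only on the cone field, the
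constants of partial hyperbolicity, a lower bound for $|G|$ on $U$ and an
upper bound for $\|G\|_{C^2}$. This gives the uniformity.
\end{proof}

\section{Attracting sets of codimension two}\label{sec:two}

In this section $d_{cu}=2$ and $\Lambda$ has finitely many equilibria. The
points with $G(x)\in E^s_x$ lie on the leaves of the stable foliation
through the equilibria, and so form a null set. Hence the covering
statement of Theorem~\ref{th:B} follows from
Propositions~\ref{pr:shallow} and~\ref{pr:cover}. It remains to count the
measures.

If $\mu$ is a $cu$-Gibbs state, then the area growth rate along any
$cu$-plane at a point of $B(\mu)$ is the positive exponent of $\mu$. We
only need that
\begin{equation}\label{eq:area}
|\det(D\phi_t|F)|\to\infty\qquad\text{for each $cu$-plane $F$ at a point
of }B(\mu).
\end{equation}

\subsection{Growth of unstable arcs}

An \emph{arc} is a $C^1$ immersion $I:[a,b]\to\Lambda$, through regular
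points, which is tangent to the continuous line field
$E^{cu}\cap G^\perp$. Flowing a short arc for a short time produces a
$cu$-disk. So Lemma~\ref{le:basin} gives the following.

\begin{lemma}\label{le:thick}
Given $\delta',\epsilon'>0$, there is $r>0$, independent of $\mu$, with
this property. If an arc in $O(\mu)$ has length at least $\epsilon'$ on
each side of a point $y$ with $|G(y)|\ge\delta'$, then $O(\mu)$ contains
the ball of radius $r$ around $y$.
\end{lemma}

A \emph{front} of $I$ is a solution $\tau\ge0$ of
\[
\tau'(s)=-\omega\big(D\phi_{\tau(s)}I'(s)\big).
\]
We identify it with the curve $s\mapsto\phi_{\tau(s)}I(s)$, which is
orthogonal to $G$ and has velocity $P^{\tau(s)}I'(s)$. The right-hand side
of the equation and its $\tau$-derivative are continuous. So fronts do not
cross, and they depend continuously on $I$ in the $C^1$ topology. The arc
$I$ is the front $\tau=0$. A front is \emph{complete} if it is defined on
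all of $[a,b]$; otherwise $\tau\to+\infty$ at an end of its domain.

We now let $\delta>0$ denote a small number to be chosen below, and put
$\epsilon=\delta/(2L)$. An arc is \emph{long} if its length exceeds
$\epsilon$ and it has a point where $|G|>2\delta$. A point is
\emph{trapped} if its trajectory eventually remains in
$\{|G|\le3\delta\}$.

\begin{proposition}\label{pr:growth}
An arc $I\subset O(\mu)$ with no trapped point has a long complete front.
\end{proposition}

\begin{proof}
Suppose not. Let $\tau_t$ be the front with $\tau_t(a)=t$. It is complete
for $t$ in a maximal interval $[0,t^*)$. We first show that
$\tau_t(s)\to\infty$ as $t\uparrow t^*$, for every $s$.

This holds for at least one parameter $s$. Take $s=a$ if $t^*=\infty$, and
otherwise take the parameter at which $\tau_{t^*}$ blows up. Suppose that
$\tau_t(s')$ has a finite limit $\bar\tau$ for some other $s'$, and put
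$y=\phi_{\bar\tau}I(s')$.

If $|G(y)|\le2\delta$, then the fronts with $t$ near $t^*$ have a point
with $|G|<5\delta/2$. Not being long, they lie in $\{|G|\le3\delta\}$.
They sweep out a whole forward half-trajectory of $I(s)$. So $I(s)$ is
trapped, which is excluded.

If $|G(y)|>2\delta$, then these fronts have length at most $\epsilon$ and
lie in $\{|G|\ge\delta\}$. The variational equation and \eqref{eq:L} give
\[
\Big|\log\frac{\partial_t\tau_t(s)}{\partial_t\tau_t(s')}\Big|
\le L\int_a^b\|D\phi_{\tau_t}I'\|_*\le\frac{L\epsilon}\delta .
\]
So $\tau_t(s)$ stays bounded, which is again a contradiction.

Since $I(a)$ is not trapped, there are $t_n\uparrow t^*$ such that the
front $\tau_{t_n}$ starts in $\{|G|>3\delta\}$. These fronts have length
at most $\epsilon$. On the other hand, $I(s)\in B(\mu)$ for almost every
$s$, by Lemma~\ref{le:basin}. For such $s$, \eqref{eq:area} and $|G|\le1$
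give $|P^{\tau_{t_n}(s)}I'(s)|\to\infty$. By Fatou's lemma the lengths
tend to infinity, a contradiction.
\end{proof}

\subsection{Measures cut by an equilibrium}

\begin{proof}[Proof of Theorem~\ref{th:B}(1)]
By domination, each equilibrium $\sigma\in\Lambda$ lies in a locally
invariant $C^1$ disk $W_\sigma$ tangent to $E^{cu}_\sigma$ \cite{HPS}. The
stable holonomy projects the flow near $\sigma$ onto the planar flow of
$W_\sigma$. Choose a closed Jordan domain $D_\sigma\subset W_\sigma$, with
$\sigma$ in its interior and no other equilibrium, whose boundary consists
of finitely many edges transverse to the flow. A fine zigzag along a small
circle will do.

Fix a small $r$ and put $R_\sigma=\bigcup_{y\in D_\sigma}W^s_r(y)$. We
have $W^s_r(\sigma)\cap\Lambda=\{\sigma\}$, because $G\in E^s\cap E^{cu}$
on this intersection. Taking $D_\sigma$ small, we may therefore assume
that the boxes $R_\sigma$ are disjoint, and that $\Lambda$ meets
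$\partial R_\sigma$ only over $\partial D_\sigma$.

For any $cu$-Gibbs state $\mu$, almost every point of
$O(\mu)\cap D_\sigma$ leaves $D_\sigma$. Indeed, the images of the set of
points which never leave have area at most that of $D_\sigma$. The claim
follows from Lemma~\ref{le:basin}(1), \eqref{eq:area} and Fatou's lemma.

Call $\mu$ \emph{cut} if $O(\mu)$ contains a vertex of some
$\partial D_\sigma$, or a point of $\partial D_\sigma$ whose forward
trajectory stays in $D_\sigma$. We claim that only finitely many measures
are cut. Each vertex accounts for at most one. Suppose that two other
measures $\mu_1\neq\mu_2$ are cut at points $y_1,y_2$ of the same open
edge. The flow enters $D_\sigma$ through this edge, and the trajectories
of $y_1,y_2$ stay in the interior for $t>0$. Some point $z\in O(\mu_1)$ of
the edge, between $y_1$ and $y_2$, leaves $D_\sigma$. Its trajectory, up
to the first return to $\partial D_\sigma$, ends outside this open edge.
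So it divides $D_\sigma$ into two Jordan domains, one containing the
forward trajectory of $y_1$ and the other that of $y_2$. By the
Poincar\'e--Bendixson theorem, both closed domains contain an equilibrium.
This is impossible, since $\sigma$ is not on the dividing curve. The claim
follows.

Choose $\delta$ so that $\Lambda\cap\{|G|\le3\delta\}$ is contained in the
union of the boxes, and let $\mu$ be a measure which is not cut. Its
support is not contained in a box. Otherwise the disk of
Lemma~\ref{le:basin}(2) would project onto an open subset of
$O(\mu)\cap D_\sigma$ whose points never leave. Since $\supp\mu$ is
connected, there is an arc $I\subset O(\mu)$ disjoint from all the boxes.
A trapped point of $I$ would make a last entry into a box, over
$\partial D_\sigma$, and $\mu$ would be cut. Hence
Proposition~\ref{pr:growth} gives a long arc in $O(\mu)$. By
Lemma~\ref{le:thick}, $O(\mu)$ contains a ball whose radius does not
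depend on $\mu$. The sets $O(\mu)$ are disjoint, so only finitely many
measures are not cut.
\end{proof}

\subsection{Equilibria in the support}

\begin{lemma}\label{le:support}
If no regular point of $O(\mu)\cap\Lambda$ is trapped, then every regular
point of $\supp\mu$ lies in $O(\mu)$.
\end{lemma}

\begin{proof}
Fix a small $\epsilon_1\le\epsilon/4$. Call an arc \emph{central} if it
has length $\epsilon_1$ and is the middle part of an arc of length
$\epsilon/2$ in $O(\mu)\cap\{|G|\ge\delta\}$. Every long arc in $O(\mu)$
contains a central arc. Parametrized by length, the central arcs form a
relatively compact family in the $C^1$ topology. By Lemma~\ref{le:thick},
the arcs in its closure lie in $O(\mu)$. By Proposition~\ref{pr:growth}
and compactness, there is $T$ such that each central arc has a long
complete front with $\tau\le T$. This front also has $\tau\ge1$. Indeed,
for small $\epsilon_1$, a front with $\tau\le1$ somewhere has $\tau\le2$
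everywhere, and then its length is at most $e^{2L}\epsilon_1\le\epsilon$.

Consider a front $\tau$ of an arc in $O(\mu)$. Suppose that it is defined
on the interior of a parameter interval over which some front below it is
long. We claim that $\tau$ has length at least
$\epsilon'=e^{-LT}\epsilon_1$. Take a central arc $I_0$ in the long front,
and inductively a central arc $I_{k+1}$ in the long front of $I_k$ found
above. The parameter intervals are nested, the times increase by at least
$1$ at each step, and $\tau$ is bounded on the interval of $I_0$. So there
is a last $I_k$ which does not lie above $\tau$. Over its interval, $\tau$
lies between $I_k$ and the long front of $I_k$. It is thus a complete
front of $I_k$ with times at most $T$, which proves the claim.

By Lemma~\ref{le:basin}(2), there is an arc $I:[-1,1]\to O(\mu)$ with
$I(0)\in B(\mu)$. Follow the front with $\tau(0)=t$ to the right. If it
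blows up at $b\le1$, then it lies above every complete front over $[0,b]$,
and one of these is long. If it reaches $1$ and $t$ is large, then it lies
above a long front over $[0,1]$. The same applies on the left. So for all
large $t$ there is an arc in $O(\mu)$ of length at least $\epsilon'/2$ on
each side of $\phi_tI(0)$. This trajectory accumulates on every point of
$\supp\mu$, and Lemma~\ref{le:thick} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}(2)]
Choose $\delta$ so small that every trapped point converges to an
equilibrium. Let $\supp\mu$ contain an equilibrium. A generic trajectory
comes arbitrarily close to it and leaves again, so $\supp\mu$ contains a
regular point of its stable manifold. This point is trapped. In view of
Lemma~\ref{le:support}, $O(\mu)\cap\Lambda$ must therefore contain a
regular point $y$ converging to some equilibrium $\sigma$.

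By \eqref{eq:area}, $\sigma$ is not a sink. Also $y$ is not on the leaf of
the stable foliation through $\sigma$, since $G(y)\in E^{cu}_y$. So the
stable manifold of $\sigma$ has dimension $d_s+1$. The leaf through
$\sigma$ divides the local stable manifold into two components, and on
each of them the flow is transverse to the stable leaves. Since $O(\mu)$
is saturated by leaves and by trajectories, it contains a whole component.
There are $2s$ components, and the sets $O(\mu)$ are disjoint.
\end{proof}

\section{Examples with many physical measures}\label{sec:ex}

We prove the three items of Theorem~\ref{th:C} in turn. Each time we
exhibit disjoint compact forward invariant sets, in each of which $\chi_1$
is suitably positive on a set of positive volume. By Theorem~\ref{th:A},
each of them carries its own $cu$-Gibbs state. We write $\fm(\cdot)$ for
the least singular value, and $\TT=\RR/\ZZ$.

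\subsection{Infinitely many measures without equilibria}

We place perturbations of Shub--Wilkinson type \cite{SW} in infinitely
many slabs, as Dolgopyat, Hu and Pesin do in \cite{DHP}. What has to be
checked is that $\chi_1$, and not only the central exponent, becomes
positive.

Let $A\in SL_2(\ZZ)$ be symmetric with an eigenvalue $\lambda>1$, and let
$\partial_u$ be its unit expanding direction on $\TT^2$. Let
$\vartheta:\TT^2\to\RR/2\pi\ZZ$ be a homomorphism, and put
$\xi=\partial_u\vartheta$. On $\TT^2\times\TT$, with last coordinate $z$,
put $H=\beta(z)\sin\vartheta$ for a bump function $\beta$. Let $h$ be the
time-one map of $X=\epsilon(H_z\partial_u-H_u\partial_z)$, and let
$g=(A\times\id)\circ h$. The map $g$ preserves volume and the planes
$E=\langle\partial_u,\partial_z\rangle$. The matrix $(h_{ij})$ of $Dh|E$
has determinant one. Expanding the top eigenvalue of $Dg\,Dg^{\top}$ on
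$E$, we get
\[
\log\fm(Dg|E)=-\log h_{11}-\frac{h_{12}^2}2
-\frac{(h_{12}+h_{21})^2}{2(\lambda^2-1)}+O(\epsilon^3).
\]
The function $h_{11}-1$ is a $u$-derivative, so it has mean zero. Hence
\[
\int\log\fm(Dg|E)=\frac{\epsilon^2}4\int\Big(\xi^2\beta'^2-\beta''^2
-\frac{(\beta''+\xi^2\beta)^2}{\lambda^2-1}\Big)dz+O(\epsilon^3).
\]
Fix $\beta$, then a large number $\xi_0$, and then $A$ with large
$\lambda$, so that the last integral is positive for $\xi=\xi_0$. It stays
positive if $\beta$ is compressed by a factor $w$ and $\xi=\xi_0/w$. This
value of $\xi$ comes from a homomorphism for a sequence $w\to0$.

Put such perturbations in infinitely many disjoint closed slabs. Let the
parameters $\epsilon$ decrease so fast that their sum $X$ is $C^\infty$
and $C^1$-small, and that the mean of $\log\fm(Dg|E)$ over each slab is
positive. By Birkhoff's theorem, the time average is positive on a subset
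of positive volume of each slab.

On the mapping torus of $A\times\id$ take $G=\partial_\theta+b(\theta)X$,
where $b$ is a bump function of integral one supported in $(1/3,2/3)$. Use
a metric which is the flat product for $\theta\in[0,1/3]$. The whole
manifold is partially hyperbolic, with $E^{cu}=E\oplus\RR\partial_\theta$.
On the slices with $\theta\in(0,1/3)$ we have $f=g$ and $P^1=Dg$. This
proves item (1) for $d_{cu}=3$. For larger $d_{cu}$, multiply $g$ by
copies of $A$.

\subsection{The lower bound for the exponent}

Let $d=d_{cu}-1\ge2$. For small $w$ we build a covering $g$ of
$\TT\times\TT^{d-1}$ with about $w^{1-d}$ invariant tubes, in each of
which $\log\fm(Dg)$ has time average at least $w/C$. There is a second
small parameter $\gamma$, which is fixed before $w$. Until $\gamma$ is
fixed, the constants $C$ depend on neither.

\subsubsection{A deformation of the tube}

Put $R=2^d$, $Z=[-R,R]^{d-1}$ and $K=4\sqrt d\,R$. Choose a diffeomorphism
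$p$ of $\RR$, commuting with integer translations, such that $p'\ge1/K$
everywhere and $p'(t)\ge1/\gamma$ whenever $\dist(p(t),\ZZ)\ge1/K$. Let
$\Phi_s$ be an isotopy of $\RR\times\RR^{d-1}\ni(t,\zeta)$, starting at
the identity, commuting with $t\mapsto t+1$ and supported in
$\RR\times2Z$. On $\RR\times Z$, its generating field is that of three
successive motions:
\begin{enumerate}[(i)]
\item the linear interpolation from the identity to $(p(t),\zeta/K)$;
\item a rigid rotation of the balls of radius $1/4$ around
$\ZZ\times\{0\}$, cut off at radius $1/3$, which on the ball around the
origin ends with
$(t,\zeta)\mapsto(\pm\zeta_{d-1},t,\zeta_1,\dots,\zeta_{d-2})$;
\item in each coordinate $\zeta_i$, the flow for unit time of a field
supported in $(-R,R)$ and equal to $\zeta_i\log2K$ on $[-R/2,R/2]$.
\end{enumerate}
We measure lengths by $u^2dt^2+|d\zeta|^2$, where the weight $u$ equals
$1$ during (i) and (ii), and grows at the rate $\log2K$ during (iii). The
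\emph{gain} of a trajectory is the integral of its least infinitesimal
stretching rate. During (i) this is the rate in the $\zeta$-directions,
because $p'\ge1/K$.

Every piece of trajectory starting in $\RR\times Z$ stays there, has gain
at least $-C$, and has Jacobian at least $1/C$ in the coordinates
$(t,\zeta)$. Call a full trajectory \emph{good} if
$\dist(p(t),\ZZ)\le1/K$. The other full trajectories have Jacobian at
least $1/(C\gamma)$. A good trajectory is rotated rigidly in (ii). It ends
with $|\zeta_1'|\le2$, and with $\zeta'_{i+1}=2\zeta_i$ for each
$i\le d-2$ such that $|\zeta_i|\le2^i$. So if $d-1$ good trajectories
follow one another, with $\zeta$ carried over, then the last one stays in
the linear zone during (iii). Its gain is $-\log K+\log2K=\log2$.

\subsubsection{The covering map}

Let $g_0$ be a smooth odd covering of $\TT$ of degree two, with
$g_0(1/4)=1/2$. We take it equal to the identity on $[-1/8,1/8]$, with
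$g_0'>1$ elsewhere. Reparametrize the isotopy so that it is stationary
outside a compact part of $(0,\gamma/2K)$. Let $u(x)\partial_x$ be an odd
field supported in $(-1/5,1/5)$, with $u(x)=x$ near $0$, $u\ge0$ for
$x\ge0$, and $u$ non-decreasing on $[0,1/6]$. On $[0,1/10]$ it does not
depend on $\gamma$. On $[1/10,1/6]$ it is the weight above, read through
$s=\int_{1/10}^xdx/u$. Let $g_w$ be the time-$w$ map of this field
followed by $g_0$. Then $g_w'\ge1$ for small $w$.

The two intervals on which $0\le s(|x|)\le\gamma/2K$ form the \emph{active
zone}. Each has length at most $\gamma$. Near them $g_w$ is the unit
translation in the coordinate $t=s(|x|)/w$. Pack $\TT^{d-1}$ with
$\asymp w^{1-d}$ disjoint cubes of side $5Rw$. In the cube with center
$z_0$ put $\zeta=(z-z_0)/w$ and $\Psi(t,\zeta)=\Phi_{wt}(t,\zeta)$. Define
\[
g=\Psi\circ(g_w\times\id)\circ\Psi^{-1}\ \text{ near the active zone},
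\qquad g=g_w\times\id\ \text{ elsewhere}.
\]
The two formulas agree where the isotopy is stationary.

In the coordinates $(t,\zeta)$, the map $g$ is $O(w)$-close to the
translation in the $C^2$ norm. So in the coordinates $(x,z)$ it is
$C^2$-bounded, and it tends to $g_0\times\id$ in the $C^1$ norm. Each tube
$\TT\times Z$ is forward invariant. Outside the active zone,
$\log\fm(Dg)=0$. The flat metric is $w^2(u^2dt^2+|d\zeta|^2)$, so the sum
of $\log\fm(Dg)$ over a passage through the active zone is a Riemann sum.
It equals the gain up to $O(w)$.

\subsubsection{Typical orbits}

Consider the returns to $J=[1/4,3/4]$. Each branch of the first return map
of $g_w$ is uniformly expanding and covers one half of $J$. Its distortion
is at most $C$, because the intermediate images of its domain are
disjoint. The same bound then holds for all iterates.

Call a return \emph{idle} if it does not visit the active zone. It lasts
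at most $C/w$ steps and does not change $\zeta$. A definite proportion of
each half of $J$ is not idle. So the inverse Jacobians of the preimages of
a point under $n$ consecutive idle returns add up to at most $C\theta^n$,
for a constant $\theta<1$.

For the other returns, let $(x_j,\zeta_j)$ be the backward orbit outside
$J$ of a point of $J\times Z$. For each $j$, at most one preimage has
$(x_j,\zeta_j)$ as its first iterate. Its inverse Jacobian is at most
$Cw|u(x_j)|$ divided by the Jacobian of the corresponding piece of the
isotopy. We have $\sum_jw|u(x_j)|e^{wj/2}\le C$, and the terms with $x_j$
in the active zone contribute at most $C\gamma$.

A \emph{cycle} is a run of idle returns, possibly empty, followed by a
return which is not idle. Let $T$ be its duration and $r$ its number of
returns. Put $b=0$ if it contains a good full trajectory, and $b=1$
otherwise. Give the cycle the weight $W=\gamma^{-b}e^{\eta(wT+r)}$, where
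$\eta>0$ is a small constant. By the last two paragraphs, the sum of
$W/\mathrm{Jacobian}$ over the preimages of any point under one cycle is
at most $C$. Hence $\int W_1\cdots W_n\le C^n$ for the normalized volume
on $J\times Z$. By the Borel--Cantelli lemma,
\[
\limsup_{n\to\infty}\frac1n\sum_{i\le n}
\big(b_i|\log\gamma|+\eta wT_i+\eta r_i\big)\le C
\quad\text{almost everywhere in the tube}.
\]
So the cycles with $b=1$ have frequency at most $C/|\log\gamma|$. We fix
$\gamma$ so small that the mean gain per cycle exceeds $1/2$. The mean of
$T$ is at most $C/w$, and the mean of $r$ is at most $C$.

\subsubsection{The vector field}

Let $\DD$ be the closed unit disk. Choose a smooth map $e:\TT\to\DD$ which
separates the two $g_0$-preimages of each point and is constant near
$[-1/8,1/8]$. Scale it to be $C^1$-small. For small $\lambda_0>0$, the map
$F_0(x,z,v)=(g_0(x),z,\lambda_0v+e(x))$ embeds $\TT^d\times\DD$ in its
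interior. Its suspension $G_0$, extended to a closed manifold, has a
partially hyperbolic attracting set with $d_{cu}=d+1$ and no equilibria.

Write $g=(g_0\times\id)\circ h$ with $h$ close to the identity. Insert the
linear isotopy from the identity to $h$ in the middle third of the
suspension. The resulting fields are $C^2$-bounded and tend to $G_0$ in
the $C^1$ norm. On the slices of the first third we use the product
metric. There $f=F_0\circ(h\times\id)$, and the spaces $N_n$ are graphs
over $T\TT^d$.

The slope of these graphs is contracted by a factor $2\lambda_0$ at each
step. It receives a contribution $O(\|De\|)$ only at a bounded number of
steps in each return. So replacing $\log\fm(Dg)$ by $\log\fm(P^1|N_n)$
costs at most $C\|De\|\le1/4$ per cycle, on average. Hence $\chi_1\ge w/C$
almost everywhere on these slices over each tube. Taking $w$ proportional
to $c$ proves item (2).

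\subsection{Codimension two with infinitely many equilibria}

Take the suspension of a solenoid over $x\mapsto2x$. Let it contain a box
$\TT\times[0,1]\times\DD\ni(x,\theta,v)$ on which the field is
$\partial_\theta-Kv\,\partial_v$. We replace $\partial_\theta$ by a smooth
field $X(x,\theta)$ which equals $\partial_\theta$ near $\theta=0,1$. If
$K$ is large compared with $\|DX\|$, the attracting set remains partially
hyperbolic with $d_{cu}=2$.

For even $n\ge6$ put
\[
p_n=\frac34\cdot\frac{2^n}{2^n-1},\qquad q_n=p_n+2^{-n},\qquad
J_n=\frac34+(2^{-n-1},2^{-n+1}).
\]
The intervals $J_n$ are disjoint, and $J_n$ contains $p_n$ and $q_n$. Both
points are sent to $p_n$ by $n$ doublings. Their intermediate iterates
stay at distance more than $1/20$ from all the intervals. Put
$a_n=2^{-n}/100$ and $I_n=[p_n-a_n,p_n+a_n]$.

Choose rectangles over the intervals $J_n$ which shrink to a point $q$ in
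the interior of the annulus. In each rectangle insert a Cherry cell, made
of a source and a linear saddle with eigenvalues $\pm1$. Let the incoming
separatrix of the saddle start at $p_n$. The transit map jumps at $p_n$,
and by the choice of eigenvalues it extends to a diffeomorphism on each
closed side. After an isotopy inside the rectangle, it maps the two halves
of $I_n$ affinely onto the intervals of radius $2^{-n}a_n$ around $p_n$
and $q_n$. Finally, multiply the field by a function which is positive off
$q$, equal to $1$ away from $q$, and so flat at $q$ that the product $X$
is $C^\infty$. There are countably many equilibria.

The first return map to $I_n$ has two full affine branches of slope $2$.
The return time is $O(1+|\log|x-p_n||)$, with a constant depending on $n$,
so it is integrable. By Birkhoff's theorem, $\chi_1>0$ at almost every
point whose trajectory passes over $I_n$. The closures of these forward
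trajectories are disjoint for different $n$. This proves item (3), and
completes the proof of Theorem~\ref{th:C}.

\end{document}
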